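\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cl}[lm]{Corollary}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\gt}{\mathfrak}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\U}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\ca}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\mK}{\mathbb K}
\newcommand{\mF}{\mathbb F}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\Sym}{\operatorname{symm}}
\newcommand{\lt}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
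\title{The Kronecker missing label problem has no uniform solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The ground field $\mK$ has characteristic zero. For a finite-dimensional Lie algebra $\gt q$, put $\bb(\gt q)=(\dim\gt q+\ind\gt q)/2$. By a theorem of Yakimova \cite{Y}, $\U(\gt q)$ always contains a commutative subalgebra of transcendence degree $\bb(\gt q)$. A commutative subalgebra of the centraliser $\U(\gt q)^{\gt l}$ of a subalgebra $\gt l$ has transcendence degree at most
$$
\bb^{\gt l}(\gt q)=\bb(\gt q)-\bb(\gt l)+\ind\gt l ,
$$
see \cite{MY} and \cite[Sect.~4]{Y}. With branching rules in mind, Yakimova proposes to look for pairs attaining this bound. The central case is the {\it missing label problem}:
\begin{itemize}
\item[(Q)] {\it if $\gt l\subset\gt g$ is a reductive pair, does $\U(\gt g)^{\gt l}$ contain a commutative subalgebra of transcendence degree $\bb^{\gt l}(\gt g)$?}
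\end{itemize}
The answer is positive for Levi subalgebras \cite{MY} and, at the Poisson level, for symmetric pairs \cite{PY}. The analogous assertion for compact homogeneous spaces is the polynomial form of the Mishchenko--Fomenko conjecture put forward by Bolsinov and Jovanovi\'c \cite{BJ}.

The standard commuting families in type {\sf A} are given by formulas that make sense in all ranks at once. This is so for the Bethe subalgebras that enter $\U(\gt{gl}_{n+k})^{\gt{gl}_n}$ through Olshanski's centraliser construction, cf.~\cite{U}, and for the Gaudin Hamiltonians, which label the Littlewood--Richardson multiplicities \cite{FRU}. We prove that nothing of the kind exists for the Kronecker multiplicities.

Let $\dim V_1=m$ and $\dim V_2=n$, where $m,n\ge2$. Let $\gt l$ be the image of $\gt{gl}(V_1)\oplus\gt{gl}(V_2)$ in $\gt g=\gt{gl}(V_1\otimes V_2)$. The multiplicities of $\gt g\downarrow\gt l$ in polynomial representations are the Kronecker coefficients. Let $Z\subset\U(\gt g)^{\gt l}$ be generated by the centres of $\U(\gt g)$ and $\U(\gt l)$. Then
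$$
\trdeg Z\le mn+m+n-2,\qquad \bb^{\gt l}(\gt g)=\tbinom{mn+1}{2}-\tbinom m2-\tbinom n2\ge mn+m+n .
$$
Thus about $m^2n^2/2$ further commuting operators are required, and always at least two.

The algebra $\cS(\gt g)^{\gt l}$ is spanned by the functions $x\mapsto\tr((\sigma\otimes\tau)x^{\otimes d})$, where the permutations $\sigma$ and $\tau$ act on $V_1^{\otimes d}$ and $V_2^{\otimes d}$. A {\it uniform element} is a family, indexed by $(m,n)$, that is given by a fixed finite linear combination of the symmetrisations of these functions with coefficients in $\mK[m,n]$. The uniform elements form an algebra $\bU$, which maps onto $\U(\gt g)^{\gt l}$ for each $(m,n)$.

\begin{thm}\label{main}
{\sf (i)} Let $\ca\subset\bU$ be a commutative subalgebra. For all $m,n\ge 2$, any two elements of its image $\ca_{m,n}\subset\U(\gt g)^{\gt l}$ are algebraically dependent over $Z$. In particular,
$$
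\trdeg\ca_{m,n}\le mn+m+n-1<\bb^{\gt l}(\gt g).
$$
{\sf (ii)} Any two commuting elements $a,b\in\U(\gt g)^{\gt l}$ with $\deg a+\deg b\le\min(m,n)+1$ are algebraically dependent over $Z$.
\end{thm}

In other words, a uniform construction supplies at most one missing label, whatever the degrees of its operators. In Section~\ref{sec-other} we obtain the same conclusion for the plethysms $\gt{gl}(\cS^2V)\downarrow\gt{gl}(V)$ and $\gt{gl}(\Lambda^2V)\downarrow\gt{gl}(V)$, and for the invariant integrals of the geodesic flow on ${\rm SU}_{mn}/({\rm SU}_m{\cdot}{\rm SU}_n)$.

We do not settle (Q) for an individual pair $(m,n)$. Solutions that rely on identities special to that pair, in degrees outside the range of (ii), are not excluded. Some restriction is necessary, because the Moshinsky--Nagel operators of degrees $3$ and $4$ solve the problem for $m=n=2$ \cite{MN,Qu}.

Theorem~\ref{main} follows from a centraliser theorem for a Lie algebra of graphs, Theorem~\ref{cent}. These graphs, the gluing operation and the term ``melonic'' come from tensor models, where Gurau introduced a Lie algebra of rooted graphs \cite{G}. The decompositions along small edge cuts that we use are classical, cf.~\cite{L}. The model for the statement is Bergman's theorem on free algebras \cite{B}, and its Poisson version \cite{MU}. No centraliser theorem for the present Lie algebra seems to have been known.

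\section{Basic facts on invariants and graphs}\label{sec-basic}

\subsection{Bubbles}
A {\it bubble} is a finite connected bipartite multigraph, with white and black vertices, in which every vertex meets exactly one edge of each of the colours $1,2,3$. Its {\it size} $|\Gamma|$ is the number of white vertices. The bubble of size one is the {\it melon}.

Take a third space $V_3$ with $\dim V_3\ge mn$. Let $q\in V_1\otimes V_2\otimes V_3$ and let $p$ belong to the dual space. Place $q$ at the white vertices of $\Gamma$, place $p$ at the black ones, and contract along the edges. The result is a polynomial of degree $|\Gamma|$ in $x=\tr_{V_3}(q\otimes p)\in\gt g\cong\gt g^*$. By Schur--Weyl duality, the monomials in bubbles span $\cS(\gt g)^{\gt l}$, and those of degree at most $\min(m,n)$ are linearly independent.

For a set $S$ of vertices, let $d(S)$ be the number of edges leaving $S$. In each colour, the number of those starting at white vertices minus the number starting at black ones equals the excess of white vertices in $S$. Hence a bubble has no bridges, and therefore no cut vertices. If $d(S)=2$, the two edges have the same colour and start at vertices of opposite types. If $d(S)=3$, the three edges have distinct colours and start at vertices of one type.

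Let $v\in\Gamma$ be white and $w\in\Delta$ be black. Deleting $v,w$ and joining the loose edges of equal colours gives a bubble $\Gamma\#_{v,w}\Delta$. The map $(q,p)\mapsto x$ is a surjective moment map. So, up to an overall sign, the Poisson bracket is
$$
[\Gamma,\Delta]=\sum_{v,w}\Gamma\#_{v,w}\Delta-\sum_{v,w}\Delta\#_{v,w}\Gamma .
$$
This makes the span $\gt L$ of all bubbles a Lie algebra that does not depend on $m,n$.

Graphs with loose edges define covariants of $(q,p)$, and distinct graphs give linearly independent covariants in large dimensions. We identify the two. An element $F\in\gt L$ acts on covariants by the derivation $D_F$ with $D_Fq=\partial F/\partial p$ and $D_Fp=-\partial F/\partial q$. It glues $F$ in at every vertex. If $[F,G]=0$, then $[D_F,D_G]=0$.

\subsection{Words and skeleta}
A {\it word} of colour $i$ is either $1$ or a bubble with one edge of colour $i$ cut open. It is a covariant with values in ${\rm End}\,V_i$. A word factors uniquely, at its bridges, into bridgeless words, called {\it letters}. Therefore the words span a free associative algebra $\gt A_i$. Let $\gt A_i^+$ be the span of the words other than $1$, and set $\gt A=\gt A_1\otimes\gt A_2\otimes\gt A_3$. This is a domain. The cut melon is a letter $\mu_i$. It is the moment map of ${\rm GL}(V_i)$, and so $D_F\mu_i=0$ for all $F$.

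Divide the vertices of $\Gamma$ into {\it classes}: two vertices are in one class if no $2$-edge cut separates them. Cutting along a $2$-edge cut and closing up each side gives two smaller bubbles and does not change the classes. On repeating this, we attach to every class a $3$-edge-connected bubble, its {\it skeleton}. The bubble $\Gamma$ is recovered from the skeleton of any one class by inserting a uniquely determined word, the {\it label}, into each edge. A skeleton is either the melon or a simple graph of size at least $3$. Likewise, a letter is a skeleton with one edge cut and the other edges labelled.

\begin{lm}\label{glue}
Suppose that the classes of $v\in\Gamma$ and $w\in\Delta$ have skeleta $\Sigma$ and $\Sigma'$. In $\Gamma\#_{v,w}\Delta$ they merge into one class with skeleton $\Sigma\#_{v,w}\Sigma'$, and the labels on the joined edges are multiplied. All other classes keep their skeleta.
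\end{lm}
\begin{proof}
We only need to see that $\Sigma\#_{v,w}\Sigma'$ is $3$-edge-connected. Put $T=\Sigma\setminus\{v\}$ and suppose that $d(S)=2$. Neither $S$ nor its complement lies on one side of $T$. After replacing $S$ by its complement if necessary, $S\cap T$ and the complement of $S\cup T$ are non-empty. They lie in $\Sigma\setminus\{v\}$ and $\Sigma'\setminus\{w\}$. Hence $6\le d(S\cap T)+d(S\cup T)\le d(S)+d(T)=5$, which is absurd.
\end{proof}

The {\it height} of a class is the size of its skeleton minus one. For $0\ne F\in\gt L$, let $\hgt F$ be the largest height of a class in a bubble occurring in $F$. We call $F$ {\it melonic} if $\hgt F=0$.

The bubbles $\tr\mu_i^k$ are called {\it necklaces}. They span a central subalgebra $\gt z\subset\gt L$ and correspond to the Casimir functions of $\gt g$ and $\gt l$. A bubble is not a necklace exactly when it has a class of positive height or a melon class with two non-trivial labels. By Lemma~\ref{glue}, this property survives gluing. Thus $\gt L=\gt z\oplus\gt L'$ as a Lie algebra, where $\gt L'$ is spanned by the remaining bubbles.

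\begin{thm}\label{cent}
Over any field of characteristic zero, two commuting elements of $\gt L'$ are linearly dependent.
\end{thm}

The proof occupies Sections~\ref{sec-mod}--\ref{sec-mel}. There $\mK$ is algebraically closed and $F,G\in\gt L'$ are linearly independent and commute. Choose a basis of their span with independent components of top size, and pass to these components. Then $F$ and $G$ are homogeneous, of sizes $f+1$ and $g+1$, say. If $f=g$, we may also arrange that either $\hgt F\ne\hgt G$ or all non-zero elements of the span have the same height. We shall reach a contradiction in each of three cases: none, one, or both of $F,G$ are melonic.

\section{On modules over a polynomial ring}\label{sec-mod}

Let $R=\mK[\xi,\eta]$, with $\deg\xi=f$ and $\deg\eta=g$. All $R$-modules are graded and bounded below. Tensor products are taken over $\mK$, and $\xi,\eta$ act on them by the Leibniz rule. A module is {\it admissible} if every non-zero homogeneous linear form in $\xi,\eta$ acts on it injectively.

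\begin{lm}\label{tors}
If $M$ and $M'$ are admissible, then $M\otimes M'$ is torsion-free.
\end{lm}
\begin{proof}
We may assume that both modules are finitely generated. Their associated primes are homogeneous and contain no linear form. So each of them defines either the plane or an irreducible curve other than a line. The associated primes of the $R\otimes R$-module $M\otimes M'$ define products $Y\times Y'$ of such varieties. At a general point the tangent spaces of $Y$ and $Y'$ span the plane, and therefore the addition map $Y\times Y'\to\mathbb A^2$ is dominant. Hence no non-zero element of $R$ is a zero divisor on $M\otimes M'$.
\end{proof}

\begin{lm}\label{kos}
Let $M$ be torsion-free and let $\xi$ be injective on $M'$. If $X,Y\in M\otimes M'$ satisfy $\eta X=\xi Y$, then $X=\xi W$ and $Y=\eta W$ for some $W\in M\otimes M'$.
\end{lm}
\begin{proof}
Both modules are free over $\mK[\xi]$. Hence $\xi$ is injective on $M\otimes M'$. Its cokernel is $M\otimes_{\mK[\xi]}M'$, with the sign of $\xi$ reversed on $M'$, and this is again a free $\mK[\xi]$-module. Suppose that the class of $X$ is non-zero. Extend scalars to $\mK(\xi)$ and write this class as $\sum u_s\otimes v_s$ with independent $u_s$ and independent $v_s$. Then $\sum\eta u_s\otimes v_s=-\sum u_s\otimes\eta v_s$, so the span of the $u_s$ is $\eta$-stable. By the Cayley--Hamilton theorem, $M$ has torsion. This contradiction shows that $X=\xi W$. Now $\xi(Y-\eta W)=0$.
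\end{proof}

We will use the following extension twice. Let $M$ be admissible and positively graded, and let $l>0$. Suppose that $b_F,b_G\in M$ have degrees $f-l$ and $g-l$, are not both zero, and satisfy $\eta b_F=\xi b_G$. Put
\begin{equation}\label{ext}
\widetilde M=M\oplus\mK e,\qquad \deg e=-l,\quad \xi e=b_F,\quad \eta e=b_G .
\end{equation}
This module is admissible, because a linear form killing $e$ would kill $b_F$ and $b_G$.

\section{Elements of positive height}\label{sec-nm}

Let $\cQ$ be spanned by the bubbles from which one black vertex, the {\it root}, has been removed. These are the covariants with values in $V_1\otimes V_2\otimes V_3$. The labels of the three edges at the root make $\cQ$ a free $\gt A$-module. We grade $\cQ$ in two ways: by the {\it degree}, which is the number of remaining black vertices, and by the {\it height} of the class of the root. The part of height zero is $\gt Aq$.

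Let $\Sigma$ be a skeleton of positive height with a root $r$. Consider the vertex sets $S\subsetneq\Sigma\setminus\{r\}$ with $d(S)=3$. Any two of them are nested or disjoint. Otherwise submodularity would give $d(S\cap T)=d(S\setminus T)=3$. Since $d(S)\equiv|S|\pmod 2$, the three numbers $|S|$, $|S\cap T|$, $|S\setminus T|$ would all be odd.

The maximal such sets therefore partition $\Sigma\setminus\{r\}$. Contracting each of them gives a rooted skeleton $\Pi$ of size $k\ge3$ whose $3$-edge cuts are all trivial. Conversely, substitute arbitrary rooted skeleta, with their roots removed, for the non-root vertices of such a $\Pi$. By the nesting property, the substituted pieces are the maximal sets of the result. Every edge of $\Pi$ has exactly one white end, and we assign its label to that end. Thus
\begin{equation}\label{dec}
\cQ=\gt Aq\oplus\bigoplus_\Pi\cQ_\Pi,\qquad \cQ_\Pi=\cQ^{\otimes k}\otimes N_\Pi .
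\end{equation}
Here the $k$ copies of $\cQ$ correspond to the white vertices of $\Pi$. The space $N_\Pi$ records the pieces at its non-root black vertices and is graded by their total height. All elements of $\cQ_\Pi$ have positive degree.

\begin{prop}\label{nm}
At least one of $F,G$ is melonic.
\end{prop}
\begin{proof}
Suppose not. By Lemma~\ref{glue}, $D_F$ raises the height by at most $\hgt F$. Let $\xi$ be the component that raises it by exactly $\hgt F$. This operator glues a class of maximal height to a vertex in the class of the root. It is $\gt A$-linear, $\xi q\ne0$, and it preserves each $\cQ_\Pi$. On $\cQ_\Pi$ it is the Leibniz action on $\cQ^{\otimes k}$ plus terms that raise the height in $N_\Pi$. Define $\eta$ in the same way from $D_G$. Then $\xi$ and $\eta$ commute, and $\cQ$, graded by the degree, is an $R$-module.

We show by induction on the height that $\xi$ is injective. On $\gt Aq$ this holds because $\cQ$ is free over a domain. Let $0\ne X\in\cQ_\Pi$. Take its component of least height in $N_\Pi$, and then the component of greatest height in the first copy of $\cQ$. If $\xi X=0$, this component is killed by $\xi\otimes1\otimes\dots\otimes1$, contrary to the inductive hypothesis.

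The same argument applies to $\eta$. If $f=g$ and all non-zero combinations of $F,G$ have one height, it applies to each of them. If $\hgt F\ne\hgt G$, then a combination of $\xi,\eta$ is injective because its component of top height is. Hence $\cQ$ is admissible.

By Lemma~\ref{tors}, $\cQ^{\otimes k}$ is torsion-free. Looking at the least height in $N_\Pi$, we see that so is $\cQ_\Pi$. Since $\xi$ embeds $\cQ$ into $\bigoplus\cQ_\Pi$, the module $\cQ$ is torsion-free as well.

Now use $\eta(\xi q)=\xi(\eta q)$. Choose $\Pi$ for which $\xi q$ has a non-zero component in $\cQ_\Pi$. In the components of $\xi q$ and $\eta q$, take the least height in $N_\Pi$ that occurs in either. This gives $X,Y\in\cQ^{\otimes k}\otimes N_\Pi$ of degrees $f,g$, not both zero, with $\eta X=\xi Y$ for the Leibniz action on $\cQ^{\otimes k}$. By Lemma~\ref{kos}, $X=\xi W$ and $Y=\eta W$, where $W$ has degree zero. Therefore $W=0$, a contradiction.
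\end{proof}

\section{Melonic elements}\label{sec-mel}

Throughout this section $\{i,j,k\}=\{1,2,3\}$. The letters of colour $i$ whose skeleton is the melon are the elements
$$
\lt b=\tr_{V_j\otimes V_k}(bq\otimes p),\qquad b \text{ a monomial in } \gt A_j\otimes\gt A_k .
$$
We extend this notation linearly. Note that $\lt1=\mu_i$.

\subsection{A modified derivation}
For $h\in\gt A$, let $d_h$ be the derivation of the covariants with $d_hq=hq$ and $d_hp=-ph$. Then
\begin{equation}\label{comm}
[d_h,d_{h'}]=d_{h''},\qquad h''=d_hh'-d_{h'}h+[h',h].
\end{equation}
If $c\in\gt A_i$, then $d_c$ acts as $[c,\,\cdot\,]$ on $\gt A_i$ and as zero on $\gt A_j$ and $\gt A_k$.

Let $H\in\gt L'$ be non-zero, melonic and homogeneous of size $s+1$. Then $D_H$ has the form $d_{\tilde h}$, where $\tilde h$ is the sum, over all classes, of the tensor product of the three labels. Write
$$
\tilde h=\gamma_1+\gamma_2+\gamma_3+h,\qquad\gamma_i\in\gt A_i^+,
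$$
where $h$ is {\it mixed}: each of its monomials has at least two non-trivial factors. Since $H$ contains no necklaces, $h\ne0$ and no power of $\mu_i$ occurs in $\gamma_i$. The terms of $\gamma_i$ come from the {\it leaves} of colour $i$, that is, the double edges of colours $j,k$. Call $i$ {\it active} if $\gamma_i\ne0$ and {\it passive} otherwise. A melonic bubble has a leaf, so some colour is active. If $i$ is passive, then $\mu_i$ does not occur in $h$ or in any $\gamma_j$, even inside other letters.

Put $\partial=\partial_H=d_h$. Write $h=\sum a\otimes a'$ with $a\in\gt A_i$ and $a'\in\gt A_j\otimes\gt A_k$. Then
\begin{equation}\label{letter}
\partial\lt b=\lt{\partial b}+\sum\big(a\lt{ba'}-\lt{a'b}a\big),\qquad \partial\mu_i=[\mu_i,\gamma_i].
\end{equation}
The second formula holds because $D_H\mu_i=0$. The terms with $a=1$ form an element $h^{(0)}\in\gt A_j^+\otimes\gt A_k^+$. The part of $\partial\lt b$ that is linear in the letters is $\lt{\nabla b}$, where
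$$
\nabla b=\partial b+[b,h^{(0)}].
$$

Let $\Sigma$ be a skeleton of positive height, possibly with one edge cut. Its labellings span a tensor product of algebras $\gt A_i$, one for each uncut edge. On this space define
$$
\delta_\Sigma=\sum_e\partial_e+\sum_v\pm h_v .
$$
Here $\partial_e$ is $\partial$ applied to the label of $e$. The operator $h_v$ multiplies the labels at $v$ by $h$, on the right and with the sign $+$ if $v$ is white, and on the left and with the sign $-$ if $v$ is black. At the two ends of a cut edge of colour $i$, only $h^{(0)}$ is used. If $\Sigma$ has a cut edge, then $\delta_\Sigma$ is the linear part of $\partial$ on the letters with this skeleton.

The {\it weight} of a word is its size minus the number of occurrences, at any depth, of the letters $\mu_i$ of passive colours. By \eqref{letter}, $\partial$ raises the weight by $s$. Every non-trivial factor of a monomial of $h$ has positive weight. As $h$ is mixed, this weight is less than $s$.

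\begin{prop}\label{inj}
The operators $\partial$ on $\gt A_i$ and $\nabla$ on $\gt A_j\otimes\gt A_k$ are injective on the parts of positive weight. Every $\delta_\Sigma$ is injective.
\end{prop}
\begin{proof}
Let $w>0$ and assume that $\partial$ is injective, for all colours, in the positive weights less than $w$.

$\bullet$ Suppose that $\nabla b=0$, where $b\neq0$ has positive weight less than $w$. We may assume that $b$ has a component of positive weight in $\gt A_j$. Its component of greatest weight in $\gt A_j$ is then killed by $\partial\otimes1$, which is impossible.

Suppose that $\delta_\Sigma X=0$, where $X\ne0$ has weight less than $w$. The same argument shows that all labels in $X$ have weight zero. Thus $\partial_eX=0$ for each $e$. Choose a vertex $v$ away from the cut edge, and two edges at $v$ on which some monomial of $h$ is non-trivial. As $\Sigma$ is simple, no other vertex meets both edges. So the part of $\delta_\Sigma X$ with positive weight on both edges is the product of $X$ and a non-zero part of $\pm h_v$. It cannot vanish in a domain.

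Consequently the linear part $\partial_0$ of $\partial$ is injective on the span of the letters of weights $2,\dots,w$.

$\bullet$ Now let $0\ne X\in\gt A_i$ have weight $w$ and $\partial X=0$. Count the letters of positive weight in each word. The operator $\partial_0$ preserves this number and $\partial-\partial_0$ raises it. So the component $X_0$ with the fewest such letters is killed by $\partial_0$. If $X_0$ had a letter of weight at least $2$ in some position, its component of greatest weight in that position would contradict the previous step. Therefore the words of $X_0$ contain $w$ letters of weight one. This is the largest possible number, and so $X=X_0$.

The letters of $X$ are thus $\mu_i$ and certain $\lt b$, where $b\ne1$ is a monomial in the passive ones among $\mu_j,\mu_k$. If only $\mu_i$ occurs, then $i$ is active and $\partial\mu_i^w=[\mu_i^w,\gamma_i]\ne0$, a contradiction. Otherwise, marking one letter $\lt b$ with $b\neq1$ in all possible ways gives a non-zero tensor $\sum X'\otimes b\otimes X''$. Consider the words of $\partial X$ containing a letter that has weight at least $2$ and involves a passive $\mu$. They arise only from differentiating the marked letters, and each has just one such letter. Hence
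$$
\sum X'a\otimes ba'\otimes X''=\sum X'\otimes a'b\otimes aX'' .
$$
If some $a\ne1$, the greatest weight in the first factor gives a contradiction. So $h=h^{(0)}$, and $h$ commutes with a non-constant polynomial $b$ in the passive ones among $\mu_j,\mu_k$. By \eqref{letter}, $i$ is passive. We may assume that $j$ is active. Then $k$ is passive and $b\in\mK[\mu_k]$. It follows that $h\in\gt A_j^+\otimes\mu_k\mK[\mu_k]$, although $\mu_k$ does not occur in $h$.
\end{proof}

\begin{cl}\label{mixed}
Both $F$ and $G$ are melonic.
\end{cl}
\begin{proof}
By Proposition~\ref{nm}, we may assume that $G$ is melonic. Suppose that $\hgt F>0$, and fix a skeleton $\Sigma$ of positive height occurring in $F$. For a bubble $\Gamma$, let $\Gamma_\Sigma$ be the sum of the labellings of $\Sigma$ given by all isomorphisms of $\Sigma$ with the skeleta of $\Gamma$. Extend this linearly. Then $F_\Sigma\ne0$. By Lemma~\ref{glue}, gluing in a melonic bubble neither creates nor changes a skeleton of positive height. Hence $[F,G]_\Sigma$ is obtained by applying $D_G$ to the labels and vertices of $F_\Sigma$. On each edge the terms involving $\gamma_i$ cancel, because $D_G=\partial_G+[\gamma_i,\,\cdot\,]$ on $\gt A_i$. We get $[F,G]_\Sigma=\delta_\Sigma F_\Sigma\ne0$.
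\end{proof}

\subsection{Two commuting melonic elements}
We attach the subscripts $F$ and $G$ to the objects defined above. Mixed elements form an ideal of $\gt A$ that is stable under $\partial_F$ and $\partial_G$. By \eqref{comm}, $[\partial_F,\partial_G]=d_{h''}$ with $h''$ mixed. On the other hand, $[D_F,D_G]=0$, and $[D_F,d_c]=d_{D_Fc}$ and $[D_G,d_c]=d_{D_Gc}$ for $c\in\gt A_i$. It follows that $h''\in\gt A_1+\gt A_2+\gt A_3$. Therefore
\begin{equation}\label{flat}
\partial_Fh_G-\partial_Gh_F+[h_G,h_F]=0,\qquad[\partial_F,\partial_G]=0 .
\end{equation}

Suppose that $i$ is passive for $F$. Then $\partial_F\partial_G\mu_i=0$, and Proposition~\ref{inj} gives $[\mu_i,\gamma_{i,G}]\in\mK[\mu_i]$. This forces $\gamma_{i,G}=0$. Thus all non-zero homogeneous combinations of $F$ and $G$ have the same active colours.

Let $\gt B_i\subset\gt A_i$ be spanned by the words that involve, at any depth, only melon letters and no passive $\mu$. It is a free subalgebra stable under $\partial_F,\partial_G$, and on it the weight equals the size. The elements $h_F,h_G$ lie in $\gt B_1\otimes\gt B_2\otimes\gt B_3$. Let $M_i$ be the part of $\gt B_j\otimes\gt B_k$ of positive size. We let $\xi,\eta$ act on $\gt B_i^+$ as $\partial_F,\partial_G$, and on $M_i$ as $\nabla_F,\nabla_G$. The last two operators commute, being the linear parts of commuting derivations. By Proposition~\ref{inj}, these $R$-modules are admissible.

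From now on the {\it length} of a word is its number of letters. Fix the length and the positions of the letters $\mu_i$, and suppose that $r$ other letters remain. Such words span a copy of $M_i^{\otimes r}$, on which the length-preserving parts of $\partial_F,\partial_G$ give the Leibniz action.

\begin{lm}\label{free}
The modules $M_i$ are torsion-free.
\end{lm}
\begin{proof}
Let a non-zero homogeneous $P\in R$ kill a non-zero homogeneous $b\in M_i$. Taking the component of greatest size in one factor, we find a torsion element of $\gt B_j^+$ or $\gt B_k^+$ whose size is at most that of $b$. So it suffices to treat the modules $\gt B_i^+$.

Let $U\in\gt B_i^+$ be a non-zero homogeneous torsion element, of the least size $w$ among all colours. Its shortest component is torsion for the length-preserving action. If that component involved a letter other than $\mu=\mu_i$, the greatest size in its position would give a torsion element of $M_i$ of size less than $w$. So we may assume that $U=\mu^w$, and then $i$ is active. Let $PU=0$, where $P\ne0$ is homogeneous.

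Let $l$ be the least length of a word in $\gamma_{i,F}$ or $\gamma_{i,G}$. The elements $\xi U=[U,\gamma_{i,F}]$ and $\eta U=[U,\gamma_{i,G}]$ are torsion. By Lemma~\ref{tors}, their components of length $w+l$ contain no words with $r\ge2$. The bracket with $U$ preserves $r$ and is injective for $r\ge 1$. Hence the words of length $l$ in $\gamma_{i,F}$ and $\gamma_{i,G}$ have $r=1$. They come from bubbles $\tr(\mu^l\lt b)$, in which each of the $l$ displayed leaves contributes one word. So the components of length $w+l$ of $\xi U$ and $\eta U$ are $\varphi(b_F)$ and $\varphi(b_G)$, where $b_F,b_G\in M_i$ are not both zero and
$$
\varphi(b)=\Big[\mu^w,\ \sum_{t=0}^{l-1}\mu^t\lt b\mu^{l-1-t}\Big].
$$
The map $\varphi$ is injective and commutes with the length-preserving action. Thus $\eta b_F=\xi b_G$, and we can form $\widetilde M_i$ as in \eqref{ext}. If $P'\in R$ has no constant term, then $P'U=\varphi(P'e)+(\text{longer words})$. In particular, $Pe=0$.

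Let $P_{12}$, $P_1$, $P_2$ denote the actions of $P$ on a tensor square by the Leibniz rule, on the first factor, and on the second factor. Every monomial of $T=P_{12}-P_1-P_2$ involves both factors. Since $PU=0$, the element $P(U^2)$ is the image of $T(U\otimes U)$ under multiplication. It is also a sum of commutators, because $\xi(U^2)$ and $\eta(U^2)$ are commutators. Taking the component of length $2(w+l)$, we see that $(\varphi\otimes\varphi)\,T(e\otimes e)$ multiplies to zero in the space of cyclic words.

In the cyclic word $\varphi(b)\varphi(c)$, the terms in which the two letters other than $\mu$ are adjacent add up to
$$
-\mu^{2(w+l-1)}\big(\lt b\lt c+\lt c\lt b\big).
$$
The tensor $T(e\otimes e)$ is symmetric, so it vanishes. Hence $P_{12}(e\otimes e)=0$. This contradicts Lemma~\ref{tors} for $\widetilde M_i\otimes\widetilde M_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cent}]
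Choose a colour $i$ in which $h_F$ has a non-trivial factor, and put $M=M_i$, $\mu=\mu_i$. Let $h^{(t)}$ be the part of $h=\sum a\otimes a'$ in which $a\in\gt B_i$ has length $t$. For $t\ge1$ we have $h^{(t)}\in\gt B_i^+\otimes M$. Let $l\ge1$ be minimal such that $h_F^{(l)}$ or $h_G^{(l)}$ is non-zero. On $\gt B_i^+\otimes M$, we now let $\xi,\eta$ denote the length-preserving action.

The component of length $l$ of \eqref{flat} reads $\xi h_G^{(l)}=\eta h_F^{(l)}$. Fix the positions of $\mu$ in the first factor, and suppose that $r\ge1$ other letters remain. Lemmas~\ref{kos} and~\ref{free} apply to $M^{\otimes(r+1)}$. They express the corresponding parts of $h_F^{(l)},h_G^{(l)}$ as $\xi W,\eta W$, where $W$ has total size zero. So these parts vanish. Therefore
$$
h_F^{(l)}=\mu^l\otimes b_F,\qquad h_G^{(l)}=\mu^l\otimes b_G,\qquad\eta b_F=\xi b_G ,
$$
where $b_F,b_G\in M$ are not both zero.

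Next take the component of length $2l$ of \eqref{flat}. By the minimality of $l$, it reads
$$
\xi h_G^{(2l)}-\eta h_F^{(2l)}+\psi(b_F)\otimes b_G-\psi(b_G)\otimes b_F+\mu^{2l}\otimes[b_G,b_F]=0 .
$$
Here $\psi(b)=\sum_{t=0}^{l-1}\mu^t[\mu^l,\lt b]\mu^{l-1-t}$, by \eqref{letter}. Project onto the span of the tensors $\mu^{2l-1}\lt b\otimes c$ with $b,c\in M$. We obtain $S_F,S_G\in M\otimes M$ such that
$$
\xi S_G-\eta S_F+b_F\otimes b_G-b_G\otimes b_F=0 .
$$
Form $\widetilde M$ as in \eqref{ext} and put $X=S_F+e\otimes b_F$, $Y=S_G+e\otimes b_G$. The last identity says that $\eta X=\xi Y$ in $\widetilde M\otimes M$. By Lemma~\ref{kos}, $X=\xi W$ and $Y=\eta W$, where $W$ has degree $-2l$. But all degrees in $\widetilde M\otimes M$ exceed $-l$. Hence $X=Y=0$, and so $b_F=b_G=0$. This is the final contradiction.
\end{proof}

\section{Commutative subalgebras in the centraliser}\label{sec-U}

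The Poisson algebra $\cS(\gt L')$ is graded by the total size, and its bracket has degree $-1$.

\begin{lm}\label{pois}
Let $\mF$ be a field of characteristic zero.

{\sf (i)} Two Poisson-commuting elements of $\cS_{\mF}(\gt L')$ are algebraically dependent.

{\sf (ii)} Let $A$ be a filtered $\mF$-algebra such that $\gr A$ is a graded Poisson subalgebra of $\cS_{\mF}(\gt L')$. Then two commuting elements of $A$ are algebraically dependent.
\end{lm}
\begin{proof}
{\sf (i)} Suppose that $a,b$ commute and are independent. Let $N$ be the largest size of a variable in $a$ or $b$, and let $E$ be the field of rational functions in the bubbles of size at most $N$. The differentials $da,db$ span a plane in $E\otimes\gt L'$. Choose a basis $u,v$ of this plane whose components of top size $u_0,v_0$ are independent, with $u_0$ of size $N$. Let $N'\ge2$ be the size of $v_0$. Regarded as a function, $[u,v]$ is an $E$-multiple of $\{a,b\}$, so it is zero. The variables of size $N+N'-1>N$ enter it only through $[u_0,v_0]$, and they are algebraically independent over the field generated by the smaller variables. Thus $[u_0,v_0]=0$, contrary to Theorem~\ref{cent} over $E$.

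{\sf (ii)} Let $C$ be generated by the two elements. By (i), two homogeneous elements of $\gr C$ of the same degree are algebraically dependent. Their ratio is then algebraic over $\mF$ and so lies in $\mF$. Hence each graded component of $\gr C$ has dimension at most one. A polynomial ring in two elements of $A$ would grow quadratically.
\end{proof}

The product of $\U(\gt g)$, transported to $\cS(\gt g)$ by the symmetrisation map, is given by contractions with the structure constants of $\gt g$. A product of two complete contractions is therefore a combination of complete contractions, and each closed loop contributes a factor $m$ or $n$. This shows that $\bU$ is an algebra. By linear independence in large dimensions, $\bU$ is free over $\mK[m,n]$ and $\gr\bU=\mK[m,n]\otimes\cS(\gt L)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\bZ\subset\bU$ be generated by $\mK[m,n]$ and the symmetrised necklaces. It is central, and evaluation at $(m,n)$ maps it to $Z$. The ordered monomials in the symmetrisations of the other bubbles form a $\bZ$-basis of $\bU$.

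Fix $(m,n)$ and let $\mF$ be the field of fractions of $Z$. Put $A=\mF\otimes_{\bZ}\bU$ and filter it by the total size of these monomials. Reordering a product changes it by terms of smaller size. The leading term of a commutator is the Poisson bracket, which lies in $\cS(\gt L')$. Hence $\gr A=\cS_{\mF}(\gt L')$ as a Poisson algebra. Evaluation gives an $\mF$-algebra homomorphism $A\to\mF\otimes_Z\U(\gt g)^{\gt l}$, and $\U(\gt g)^{\gt l}$ embeds in the target because $\U(\gt g)$ is a domain.

{\sf (i)} Two elements of $\ca$ commute in $A$. By Lemma~\ref{pois}, they satisfy a non-trivial relation over $\mF$. Evaluate this relation and clear its denominators.

{\sf (ii)} Lift $a,b$ to uniform elements of the same degrees. The commutator of the lifts has degree at most $\min(m,n)$ and evaluates to zero. By linear independence in that range, all its coefficients vanish at $(m,n)$. So the lifts commute in $A$, and we conclude as in (i).
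\end{proof}

\section{On two related problems}\label{sec-other}

\subsection{A homogeneous space}
The annihilator of $\gt l$ in $\gt g^*$ is $\gt l^\perp=\gt{sl}_m\otimes\gt{sl}_n$. For $\mK=\mathbb C$, the Poisson algebra $\mK[\gt l^\perp]^{\gt l}$ consists of the invariant polynomial integrals of the normal geodesic flow on ${\rm SU}_{mn}/({\rm SU}_m{\cdot}{\rm SU}_n)$. The conjecture of \cite{BJ} predicts a complete commutative subalgebra in it.

\begin{cl}
Two Poisson-commuting elements $a,b\in\mK[\gt l^\perp]^{\gt l}$ with $\deg a+\deg b\le\min(m,n)+1$ are algebraically dependent over the algebra generated by the functions $\tr x^k$. The same holds, in any degrees, for the values of two fixed polynomials in bubbles that commute on $\gt l^\perp$ for all $m,n$.
\end{cl}
\begin{proof}
The restriction $\cS(\gt g)^{\gt l}\to\mK[\gt l^\perp]^{\gt l}$ is a surjective Poisson map. It kills every bubble with a double edge one of whose colours is $3$. The other bubbles span a subalgebra $\gt L^0\subset\gt L$, since gluing two of them creates no such double edge. Their monomials correspond to pairs of permutations without fixed points. For $d\le m$, such permutations give a basis of $(\gt{sl}_m^{\otimes d})^{\gt{gl}_m}$. Hence $\cS(\gt L^0)\to\mK[\gt l^\perp]^{\gt l}$ is surjective, and it is injective in degrees at most $\min(m,n)$.

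In both situations we thus obtain commuting lifts in $\cS(\gt L^0)$. The necklaces in $\gt L^0$ are the $\tr x^k$ with $k\ge2$. Specialise them to the field that they generate on $\gt l^\perp$, and apply Lemma~\ref{pois}(i).
\end{proof}

\subsection{Plethysm}
Let $\gt g$ be $\gt{gl}(\cS^2V)$ or $\gt{gl}(\Lambda^2V)$, and let $\gt l$ be the image of $\gt{gl}(V)$. Define $Z$ and the uniform elements as before, now with coefficients polynomial in $\dim V$.

\begin{cl}
For these pairs, the values of two commuting uniform elements are algebraically dependent over $Z$. So are any two commuting elements $a,b\in\U(\gt g)^{\gt l}$ with $2(\deg a+\deg b-1)\le\dim V$.
\end{cl}
\begin{proof}
The invariants are spanned by the contractions along bipartite cubic graphs in which a perfect matching has colour $3$ and the other edges are uncoloured. For $\Lambda^2V$ these are defined up to sign, and some vanish identically. The non-zero contractions of degree $d$ are linearly independent if $2d\le\dim V$. The connected ones span a Lie algebra under gluing.

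Write $V=V_1\oplus V_2$ and let $t\in\mK^\times$ act as $t$ on $V_1$ and as $t^{-1}$ on $V_2$. The fixed subspace in $\cS^2V$ or $\Lambda^2V$ is $V_1\otimes V_2$. Restricting invariant functions to the fixed points of a symplectic torus action preserves Poisson brackets. So we obtain a graded homomorphism from our Lie algebra to $\gt L$. Up to a non-zero factor, it sends a graph to the sum, with signs in the case of $\Lambda^2V$, of its proper colourings.

Every graph has a colouring, and distinct graphs have no colouring in common. Two isomorphic colourings differ by an automorphism of the graph, and so they have the same sign when the contraction is non-zero. The homomorphism is therefore injective. A graph with a colouring that is a necklace is a Casimir function of $\gt g$ or $\gt l$, and all its colourings are necklaces. The other graphs thus span a subalgebra that embeds in $\gt L'$. Now repeat the proof of Theorem~\ref{main}, using Lemma~\ref{pois}(ii).
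\end{proof}

\end{document}
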